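# Exact Results for Diffusion-Limited Reactions with Correlated Synchronous Hopping

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The reactions A+A→A and A+A→inert are solved on the 1D lattice when the simultaneous hopping decisions have arbitrary translationally invariant correlations. The density is obtained at all times, and its decay is determined for every such rule up to absolute constants. Unless the decisions are almost surely periodic in space, 1/2 is the only possible decay exponent. All possible pairs of upper and lower exponents are found. Independent hopping is proved to give the smallest large-time density, with a necessary and sufficient condition for equality. Quasiperiodic decisions of badly approximable frequency give the density $(\ln t/\pi t)^{1/2}$.

&nbsp;

This work extends the exact solution of synchronous one-dimensional reaction models to correlated hopping. Privman [1] treated coagulation, A+A→A, and annihilation, A+A→inert, of particles that hop simultaneously and independently. He obtained the density at all times, an exact relation between the two reactions, the large-time law $2/\sqrt{\pi t}$, and the low-density scaling function. Earlier solutions used asynchronous dynamics [2-4]. Later work has given the full Pfaffian structure of the correlations [5,6], formulas for general nearest-neighbor walks including discrete time [7], and solutions on the ring [8]. All these results rest on the particles moving independently until they meet.

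In a synchronous update the decisions may instead have a common source, such as a fluctuating external field. In the continuum this has been studied under the names of path coalescence [9] and Harris flows [10,11]. There the process followed by the distance between two particles was used to decide whether they merge and to estimate the number of clusters. We use the same reduction. To our knowledge, however, the large-time behavior has not been classified when the correlations need not decay with distance.

We allow *any* translationally invariant law of the simultaneous decisions, with no mixing or ergodicity assumption, and settle three questions. Firstly, we find the density exactly and show that one explicit length controls its decay: relations (9) and (12) below. Secondly, we determine how far the exponent 1/2 is universal. Relations (14)-(15) give the complete answer, and in particular exclude every other power law for nonperiodic decisions. Thirdly, we find the amplitude and the scaling function under a mild regularity condition, relation (20), and characterize the rules that have the amplitude of independent hopping, relation (24).

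We label the sites by integers $j$. In the step $t\to t+1$ the particle at $j$ moves to $j+a_j(t)$, where $a_j(t)$ is 0 or 1. In the coordinate $2j-t$ these are the hops $\pm1$ on the sublattice used in [1]. Two particles arriving at one site are replaced by one (subscript A) or by none (subscript Ø). Initially the sites are occupied independently with probability $\rho$. The rows $a(t)=(a_j(t))_j$ are independent of each other and of the initial state. Their common law is shift invariant and otherwise arbitrary.

Put $p=P(a_0=1)$, $v=p(1-p)$ and

$$D_r=\tfrac12P(a_0\ne a_r)=v-\mathrm{Cov}(a_0,a_r). \tag{1}$$

The patterns $(a_0,a_r)=(1,0)$ and $(0,1)$ each have probability $D_r\le\frac12$. Shift invariance gives

$$D_{r\pm s}\le D_r+D_s . \tag{2}$$

If $D_g=0$ for some $g\ge1$, all rows have period $g$ and particles $g$ sites apart never meet. We exclude this case and write $m_r=1/D_r\ge2$. The model of [1] has $m_r=4$.

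As in [1], we work with the aggregating charges of [12],

$$q_j(t+1)=a_{j-1}(t)\,q_{j-1}(t)+[1-a_j(t)]\,q_j(t), \tag{3}$$

started from the occupation numbers. Coagulating particles sit where $q_j>0$, and annihilating ones where $q_j$ is odd. The sites $j+1,\dots,j+r$ receive precisely the charges from the sites $j+1-a_j,\dots,j+r-a_{j+r}$. Let $f_r(t)$ be the average of a bounded function $F$ of the total charge on $r$ consecutive sites. The row $a(t)$ is independent of the charges at time $t$, so

$$f_r(t+1)=f_r(t)+D_r\,[f_{r+1}(t)-2f_r(t)+f_{r-1}(t)],\qquad f_0=F(0). \tag{4}$$

Let $R_t$ be the Markov chain that steps from $r$ to $r\pm1$ with probability $D_r$ each, and is absorbed at 0 at time $T$. Subscripts on $P$ and $E$ denote its starting point. It is a simple random walk that waits at $r$ for a geometric time of mean $m_r/2$. Relation (4) says that $f_r(t)=E_r f_{R_t}(0)$. Define

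$$c(t;\rho)=E_1\big[1-(1-\rho)^{R_t}\big],\qquad c(t)=c(t;1)=P_1(T>t). \tag{5}$$

Taking for $F$ the indicator of zero charge, and then $F(s)=(-1)^s$, we get the densities

$$c_{\rm A}(t)=c(t;\rho),\qquad c_{\text{Ø}}(t)=\tfrac12\,c(t;2\rho). \tag{6}$$

The equivalence found in [1], a form of the thinning relation [13], thus holds for every rule.

To evaluate (5), fix $0<u<1$ and put $\lambda=(1-u)/u$, $\varphi_r=E_ru^T$ and $K=1-\varphi_1$. The sequence $\varphi_r$ decreases from $\varphi_0=1$ to zero and obeys

$$\varphi_{r+1}-2\varphi_r+\varphi_{r-1}=\lambda m_r\varphi_r . \tag{7}$$

The quantities $h_r=1-\varphi_{r+1}/\varphi_r$ therefore satisfy $1/h_{r-1}=1+1/(\lambda m_r+h_r)$, whence

$$K=h_0=\cfrac{1}{1+\cfrac{1}{\lambda m_1+\cfrac{1}{1+\cfrac{1}{\lambda m_2+\cdots}}}}\;. \tag{8}$$

The fraction converges because its elements are positive with divergent sum, and $h_0$ lies between consecutive truncations. Its tails give every $h_r$, and so every $\varphi_r$.

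The chain killed at 0 is reversible with weights $m_r$, so $P_1(R_t=r)=m_rD_1P_r(R_t=1)=m_rP_r(T=t+1)$ for $r\geq 1$. This yields the **exact solution**

$$\sum_{t\ge0}c(t;\rho)\,u^{t+1}=\sum_{r\ge1}m_r\varphi_r\,\big[1-(1-\rho)^r\big]. \tag{9}$$

At $\rho=1$ the sum equals $K/\lambda$. For $m_r=4$ we have $\varphi_r=[(1-z)/(1+z)]^r$ with $z=\sqrt{1-u}$. Then (9) gives $\sum_t c(t;\rho)u^t=2\rho/\{z[\rho+(2-\rho)z]\}$, which is relation (17) of [1].

We now turn to the decay of the density. A simple random walk started at $r$ visits $k$ on average $2\min(r,k)$ times before hitting 0, so

$$\sum_{t\ge0}P_r(R_t=k)=m_k\min(r,k). \tag{10}$$

Define

$$M(L)=\sum_{r\le L}m_r,\qquad G(L)=\sum_{r\le L}r\,m_r,\qquad \ell(t)=\min\{L\ge1:\,G(L)\ge t\}. \tag{11}$$

Since $G(L)\ge L^2$ for integer $L$, we have $\ell(t)\le\sqrt t+1$. We claim that, **for every hopping rule** and all $t>0$,

$$\frac1{16}\le\ell(t)\,c(t)\le16,\qquad\text{and}\qquad\lim_{t\to\infty}\frac{c(t;\rho)}{c(t)}=1\quad(0<\rho<2). \tag{12}$$

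Here $c(t)=P_1(T>t)$ also for noninteger $t$.

The proof uses a property that general birth-death chains lack. By (2), the numbers $w_r=r/D_r$ satisfy $w_{r+s}\ge\min(w_r,w_s)$. Each set $S_w=\{r\ge1:w_r>w\}$ is therefore closed under addition. Let $n_w(L)$ count its elements up to $L$. Adding the largest of these to each element up to $L'$ shows that $n_w(L+L')\ge n_w(L)+n_w(L')$; this is trivial if $n_w(L)=0$. Integration over $w$ gives

$$G(L+L')\ge G(L)+G(L'),\qquad\text{hence}\qquad \ell(kt)\le k\,\ell(t)\quad(k=1,2,\dots). \tag{13}$$

For the lower bound take $L=\ell(2t)$. The chain reaches $L$ before 0 with probability $1/L$. Let $Y$ be the time it then spends in $\{1,\dots,L\}$. By (10), $Y$ has mean $G(L)$, and no starting point gives a larger mean. The Markov property then gives $EY^2\le2G(L)^2$. By the Paley-Zygmund inequality, $Y>G(L)/2\ge t$ with probability at least $1/8$. Thus $c(t)\ge1/[8\ell(2t)]\ge1/[16\ell(t)]$.

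For the upper bound take $L=\ell(t/8)$. From any starting point, the exit time from $\{1,\dots,L-1\}$ has mean at most $G(L-1)<t/8$. A chain alive at time $t$ has either reached $L$ or has not yet exited. Applying the Markov property at time $\lfloor t/2\rfloor$, and then Markov's inequality, we get

$$c(t)\le\frac1{\ell(t/8)}+\frac14\,c(t/2).$$

By (13), this implies $\ell(t)c(t)\le8+\frac12\ell(t/2)c(t/2)$. Since $\ell(t)c(t)\le1$ for $t\le2$, iteration gives the bound 16.

It remains to remove the dependence on $\rho$. The transition matrix $Q$, restricted to $r\ge1$, is a self-adjoint contraction for the weights $m_r$. Hence $Q^{2n}(r,r)$ is nonincreasing in $n$. It is summable by (10), and so it is $O(1/n)$. The Cauchy-Schwarz inequality gives $Q^t(1,r)=O(1/t)$ for fixed $r$. For every fixed $k$, therefore,

$$|c(t;\rho)-c(t)|\le P_1(1\le R_t\le k)+|1-\rho|^kc(t)=O(1/t)+|1-\rho|^kc(t).$$

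As $c(t)\ge1/[16(\sqrt t+1)]$, letting $t\to\infty$ and then $k\to\infty$ completes the proof of (12).

Consider next the decay exponents. Let $\theta_-$ and $\theta_+$ be the lower and upper limits of $-\ln c(t)/\ln t$, and put $\omega=\limsup_r\,\ln m_r/\ln r$. We show that for every rule

$$\theta_-=\frac1{\max(2,\,1+\omega)},\qquad\theta_+\le\frac12 . \tag{14}$$

In particular, $c(t)=t^{-1/2+o(1)}$ if and only if $D_r\ge r^{-1-o(1)}$. Moreover, **if the row is nonperiodic with positive probability**, then

$$\theta_+\ \ge\ \frac{1-\theta_-}{3-4\theta_-}\;. \tag{15}$$

For $\theta_+=\theta_-=\theta$ this reads $(2\theta-1)^2\le0$. Thus **a decay exponent, whenever it exists, equals 1/2**. We also show that every pair with $0\le\theta_-\le\frac12$ and $\theta_+\le\frac12$ that satisfies (15) occurs for an ergodic, nonperiodic row.

Let $\gamma_-$ and $\gamma_+$ be the lower and upper limits of $\ln G(L)/\ln L$. By (11) and (12), $\theta_\pm=1/\gamma_\mp$, and $\gamma_-\ge2$. Put $\varepsilon(L)=\min_{1\le g\le L}gD_g$, and arrange $D_1,\dots,D_L$ in increasing order as $d_1\le\dots\le d_L$. Among 0 and the $k$ indices carrying $d_1,\dots,d_k$, some two differ by $g\le L/k$. By (2), $D_g\le2d_k$, so

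$$d_k\ge\frac{k\,\varepsilon(L)}{2L}\;. \tag{16}$$

Summing $1/d_k$ gives the upper bound in

$$L\,m_L\le G(L)\le\frac{2L^2(1+\ln L)}{\varepsilon(L)}\;. \tag{17}$$

The lower bound shows that $\gamma_+\ge1+\omega$. For any $\omega'>\max(1,\omega)$ we have $\varepsilon(L)\ge{\rm const}\cdot L^{1-\omega'}$, so the upper bound shows that $\gamma_+\le1+\omega'$. This proves (14).

Write $\gamma_+=2+A$ and $\gamma_-=2+B$. Then (15) is the inequality $B\le A/(1+A)$, read as $B\le1$ if $A=\infty$. Suppose that it fails. Choose $0<B'<B$ and $A'>A$ with $B'(1+1/A')=1+\eta>1$, taking $A'=\infty$ if $A=\infty$. By (17), $\varepsilon(L)\le L^{-B'}$ for all large $L$.

Let $g=g(L)\le L$ attain the minimum $\varepsilon(L)$. For finite $A'$, the lower bound in (17) gives $m_g\le Cg^{1+A'}$, and so $g\ge[C\varepsilon(L)]^{-1/A'}$. For $A'=\infty$ we use only $g\ge1$. In both cases

$$D_{g(L)}=\varepsilon(L)/g(L)=O(L^{-1-\eta}).$$

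The word $a_1\dots a_{3L}$ therefore fails to have period $g(L)$ with probability at most $6LD_{g(L)}=O(L^{-\eta})$. By the Borel-Cantelli lemma, almost surely it has period $g(L)$ for all sufficiently large $L=2^k$.

These periods cannot keep changing, by an elementary case of the Fine-Wilf argument [14]. Suppose that $a_1\dots a_{3L}$ has period $g_*\le L$ and that $a_1\dots a_{6L}$ has period $g\le2L$. Given $j\le6L-g_*$, choose $j'\equiv j \pmod g$ with $1\le j'\le g$. Then $j'+g_*\le3L$, so

$$a_{j+g_*}=a_{j'+g_*}=a_{j'}=a_j .$$

The longer word thus has period $g_*$ too. By induction, the sequence $a_1a_2\dots$ is almost surely periodic. For fixed $g_*$, the events that $a_na_{n+1}\dots$ has period $g_*$ are nested in $n$ and have equal probability. Hence the whole row is almost surely periodic. This contradiction proves (15).

For sharpness we use Toeplitz sequences [15]. Take integers $2\le b_0\le b_1\le\cdots$ and put $N_0=1$, $N_{n+1}=b_nN_n$. Let $X$ be a random compatible sequence of residues, uniform modulo each $N_n$. Let $\nu(j)$ be the largest $n$ for which $X+j\equiv0 \pmod{N_n}$, and set $a_j=\nu(j)\bmod2$. This row is stationary and ergodic, being a function of the ergodic map $X\mapsto X+1$.

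Suppose that $N_n$ divides $r$ but $N_{n+1}$ does not. Then either $\nu(0)=\nu(r)<n$, or the smaller of the two equals $n$. So $a_0\ne a_r$ exactly when one of them exceeds $n$ by an odd number, and

$$D_r=\frac1{N_{n+1}}-\frac1{N_{n+2}}+\frac1{N_{n+3}}-\cdots,\qquad N_{n+1}\le m_r\le2N_{n+1}. \tag{18}$$

Every $D_r$ is positive, so by ergodicity the row is almost surely nonperiodic. For $N_n\le L<N_{n+1}$, summation of (18) gives

$$\tfrac14\,b_nL^2\le G(L)\le2(n+1)\,b_nL^2 .$$

If $x_-$ and $x_+$ are the lower and upper limits of $\ln b_n/\ln N_n$, it follows that $A=x_+$ and $B=x_-/(1+x_-)$.

Any values $0\le x_-\le x_+\le\infty$ can be prescribed. Take $b_0=2$ and $b_n=\max(b_{n-1},\lceil N_n^{\xi_n}\rceil)$. Here $\xi_n=x_+$ on a sufficiently sparse infinite set of indices and $\xi_n=x_-$ elsewhere, with an infinite value replaced by $n$. This realizes every pair with $0\le B\le A/(1+A)$, as claimed.

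The nonperiodicity assumption in (15) cannot be dropped. Choose $n\ge0$ with probability proportional to $2^{-\beta n}$, where $\beta>1$. Let the row repeat $2^n$ ones and $2^n$ zeros, with uniformly random phase. If $r$ is an odd multiple of $2^k$, the waves with $n<k$ contribute nothing to $D_r$, while the wave $n=k$ has $a_r\ne a_0$. Thus $m_r$ is of order $2^{\beta k}$ and $G(L)$ is of order $L^{1+\beta}$. By (12), $c(t)$ is of order $t^{-1/(1+\beta)}$, so such mixtures produce every exponent in $(0,\frac12)$.

We now derive the amplitude, together with the low-density scaling form of the type proposed in [16]. Assume that

$$M(xL)/M(L)\to x\quad\text{as }L\to\infty,\ \text{for every }x>0. \tag{19}$$

Let $t\to\infty$, and let $\rho\in(0,1]$ be fixed or vary so that $\rho\,\ell(t)\to y\in(0,\infty]$. Then

$$\ell(t)\,c(t;\rho)\to\Psi(y)=y\,e^{y^2/2}\,\mathrm{erfc}\big(y/\sqrt2\big),\qquad\Psi(\infty)=\sqrt{2/\pi}. \tag{20}$$

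For $m_r=4$ one has $\ell\sim\sqrt{t/2}$, and (20) reduces to relations (18), (19) and (21) of [1]. The case $\rho=1$ is an instance of Kasahara's Tauberian theorem for Krein strings [17]. We give a direct proof, which applies to the chain $R_t$ for any sequence $m_r\ge2$ satisfying (19).

Given $\lambda$ and $L$, let $\Phi$ be the piecewise linear function with $\Phi(r/L)=\varphi_r$. Let $\mu$ be the measure with mass $\lambda Lm_r$ at $r/L$. Summing (7) gives

$$\Phi(x)=1-LKx+\int_{[0,x]}(x-x')\,\Phi(x')\,\mu(dx'),\qquad\int\Phi\,d\mu=LK. \tag{21}$$

The function $\Phi$ is convex and decreasing, with values in $[0,1]$. Its initial slope is bounded by $LK\le1+\mu([0,1])$, as is seen by setting $x=1$. Consider any sequence along which $\mu$ converges vaguely to a locally finite measure. On a subsequence, $LK$ converges, $\Phi$ converges locally uniformly, and the first equation in (21) passes to the limit.

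Now take $L=\ell(t)$ and $u=e^{-s/t}$ with $s>0$ fixed, and put $\kappa=\sqrt{2s}$. Summation by parts in (19) gives $G(L-1)\sim G(L)\sim LM(L)/2$, so $t\sim LM(L)/2$. Consequently $\mu([0,x])\to\kappa^2x$. Every limit $\Phi$ is a bounded solution of $\Phi''=\kappa^2\Phi$ with $\Phi(0)=1$. Hence $\Phi\to e^{-\kappa x}$ and $LK\to\kappa$.

The second equation in (21) shows that no mass escapes to infinity, so $\Phi\,d\mu$ converges weakly to $\kappa^2e^{-\kappa x}dx$. Multiplying (9) by $\lambda L$, we obtain

$$s\int_0^\infty e^{-s\tau}L\,c(\lfloor\tau t\rfloor;\rho)\,d\tau=\int\big[1-(1-\rho)^{xL}\big]\Phi(x)\,\mu(dx)\ \to\ \frac{\kappa y}{\kappa+y}\;. \tag{22}$$

The limit is $s$ times the Laplace transform of $\tau^{-1/2}\Psi(y\sqrt\tau)$. By the continuity theorem for Laplace transforms [18], the integrals over every finite $\tau$-interval converge. Also $c(n;\rho)$ is nonincreasing in $n$, because $R_n$ is a martingale and $1-(1-\rho)^r$ is concave. The convergence is therefore pointwise, and $\tau=1$ gives (20).

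Combining (20) with $t\sim\ell M(\ell)/2$ and (12), we have under (19), for each fixed $0<\rho<2$,

$$c(t;\rho)\sim\left[\frac{M(\ell(t))}{\ell(t)}\cdot\frac1{\pi t}\right]^{1/2}. \tag{23}$$

Independent decisions have $m_r=1/v$ and give $(\pi vt)^{-1/2}$. **No correlations give a smaller large-time density.** Precisely, for every rule, without assuming (19),

$$\liminf_{t\to\infty}\sqrt{\pi vt}\;c(t)\ge1,\qquad\text{and}\qquad\sqrt{\pi vt}\;c(t)\to1\iff\frac{M(L)}L\to\frac1v\;. \tag{24}$$

To prove this, write $\mathrm{Cov}(a_0,a_r)=\int e^{irk}\sigma(dk)$, where the structure factor $\sigma$ is a positive measure on $(-\pi,\pi]$. On any block of $J$ consecutive values of $r$, the mean of $D_r$ is at most $v+\eta_J$, where

$$\eta_J=\int_{k\ne0}\min\Big\{1,\frac1{J|\sin(k/2)|}\Big\}\,\sigma(dk)\to0\qquad(J\to\infty). \tag{25}$$

By convexity, the mean of $m_r$ on each block is at least $m_*=1/(v+\eta_J)$, which exceeds 2 for large $J$. Divide the positive integers into such blocks. Lower the $m_r$, keeping them at least 2, until every block has mean exactly $m_*$. This only shortens the waiting times, and so decreases $P_1(T>t)$. For the modified chain, (20) gives $P_1(T>t)\sim(m_*/\pi t)^{1/2}$. Letting $J\to\infty$ proves the inequality in (24).

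The implication from right to left in (24) follows from (23). Conversely, suppose that $c(t)\sim(\pi vt)^{-1/2}$. Then $K\sim(\lambda/v)^{1/2}$ by (9). Also $G(L)=O(L^2)$ by (12), and dyadic summation gives $M(L)=O(L)$.

Take $\lambda=v/L^2$ in (21) and let $L\to\infty$. The measures $\mu$ are locally bounded, and $LK\to1$. By the block estimate, every subsequential limit of $\mu$ dominates Lebesgue measure. Multiplying the limiting equation (21) by $e^{-x}$ and integrating gives

$$\int e^{-x}\,\Phi(x)\,[\mu(dx)-dx]=0 .$$

So $\mu$ equals Lebesgue measure on the interval $[0,x_0)$ where $\Phi>0$. There (21) forces $\Phi=e^{-x}$, and by continuity $x_0=\infty$. Hence $vM(L)/L=\mu([0,1])\to1$, which completes the proof of (24).

Two consequences are immediate. If the covariance tends to zero, however slowly, then $m_r\to1/v$, and the amplitude and scaling function are those of independent hopping. On the other hand, any Bragg peak, that is, any atom of $\sigma$, rules out this amplitude. Indeed,

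$$\frac1{D_r}=\frac1v+\frac{v-D_r}{v^2}+\frac{(v-D_r)^2}{v^2D_r}\;.$$

The Cesàro means of $v-D_r$ tend to $\sigma(\{0\})\ge0$. By Wiener's lemma, those of $(v-D_r)^2$ tend to $\sum_k\sigma(\{k\})^2$. Since $D_r\le\frac12$, we get $\liminf M(L)/L\ge1/v+2v^{-2}\sum_k\sigma(\{k\})^2$.

As a final example, consider a quasiperiodic field. Fix an irrational $\alpha$ and $0<p<1$. At each time step draw a fresh phase $X$ uniformly from $[0,1)$, and set $a_j=1$ when the fractional part of $j\alpha+X$ is less than $p$. Each particle by itself is an ordinary random walk, while

$$D_r=\min(\|r\alpha\|,\,p,\,1-p),$$

with $\|\cdot\|$ the distance to the nearest integer. By (14), $\theta_-$ is the reciprocal of the irrationality exponent of $\alpha$.

Suppose now that $\alpha$ is badly approximable, for instance the golden mean, so that $\inf_L\varepsilon(L)>0$. Put $\delta=(\ln L)/L$. By (16), there are $O(\ln L)$ indices $r\le L$ with $D_r<\delta$, and they contribute $O(L\ln\ln L)$ to $M(L)$.

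For the other terms we use two classical facts [19]. The points $r\alpha$, $r\le L$, have discrepancy $O(L^{-1}\ln L)$ modulo 1. By Koksma's inequality, the average of a function over them differs from its integral by at most its variation times the discrepancy. The function $1/\max(\|x\|,\delta)$ has variation at most $2/\delta$ and integral $2\ln L+O(\ln\ln L)$. Therefore $M(L)=2L\ln L+O(L\ln\ln L)$. Condition (19) holds, $2\ln\ell(t)\sim\ln t$, and (23) becomes

$$c(t;\rho)\sim\sqrt{\frac{\ln t}{\pi t}}\;. \tag{26}$$

The amplitude depends on none of $\alpha$, $p$ and $\rho$.

In summary, both reactions remain exactly solvable under arbitrary spatial correlations of the synchronous hopping. The density is always of order $1/\ell(t)$, and for $0<\rho<2$ in (5) its leading behavior does not depend on the initial density. The exponent 1/2 is the only one possible for nonperiodic decisions, although an exponent need not exist; relations (14)-(15) list exactly the ways in which it can fail to. The amplitude of independent hopping is the minimal one, and (24) identifies the rules that share it. Our derivation relies on nearest-neighbor hops and on the independence of successive time steps, and it does not give the multipoint correlations known for independent particles.
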